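\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\uu}{\underline{\mathbf{u}}}
\newcommand{\vv}{\underline{\mathbf{v}}}
\newcommand{\xx}{\underline{\boldsymbol{\xi}}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\Eh}{\hat E}
\newcommand{\Gd}{\Gamma_D}
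\newcommand{\Gn}{\Gamma_N}

\begin{document}

\title{Symmetric higher order multipoint flux mixed finite element methods on general quadrilaterals and hexahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct symmetric multipoint flux mixed finite element (MFMFE) methods of every order $k\ge2$ that converge optimally on all shape regular quadrilateral and hexahedral grids, including grids with nonplanar faces. This removes the $h^2$-parallelogram and $h^2$-parallelepiped hypotheses of Ambartsumyan, Khattatov, Lee, and Yotov, while keeping their pressure space, or a smaller one, and their stencil. The velocity is eliminated vertex by vertex, and the pressure system is symmetric and positive definite for every discontinuous full tensor coefficient. We prove order $k$ for the velocity in $H(\mathrm{div})$ and the pressure in $L^2$, and order $k+1$ for the cell averages and a postprocessed pressure. The range $k\ge2$ is sharp: with one unknown per cell, first order convergence is attainable on all such grids, but no method of fixed stencil width combines it with superconvergence. We also obtain MFMFE methods of arbitrary order on simplices.
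\end{abstract}

\section{Introduction.}

Mixed finite element methods \cite{BBF} give locally conservative velocities for Darcy flow, at the price of a saddle point system. The multipoint flux mixed finite element (MFMFE) method \cite{WY,IWY}, see also \cite{BFM}, avoids this price by making the velocity mass matrix block diagonal. What remains is a cell-centered pressure system, as in the multipoint flux approximation \cite{Aav}. On quadrilaterals and hexahedra, the convergence theory of the symmetric method requires elements that are $O(h^2)$ perturbations of parallelograms or parallelepipeds. The first order methods of \cite{KW,WXY} apply to rough grids, but they are nonsymmetric and need a coercivity condition linking the grid and the permeability. The symmetric nine-point scheme of \cite{AEH} is also of lowest order, and relies on special averaging points on the interfaces.

Ambartsumyan, Khattatov, Lee, and Yotov \cite{AKLY} developed symmetric MFMFE methods of every order $k$, with $k^d$ pressure unknowns per element in $d$ dimensions. They proved
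\begin{equation}\label{goal}
\|\bu-\bu_h\|+\|\dv(\bu-\bu_h)\|+\|p-p_h\|=O(h^k),\qquad \|p-p_h^*\|=O(h^{k+1}),
\end{equation}
where $p_h^*$ is a postprocessed pressure, on quasi-uniform grids of $h^2$-parallelograms or regular $h^2$-parallelepipeds. Later work treats Hodge Laplace problems on Cartesian grids \cite{Lee}, second order methods on affine hybrid grids \cite{ER}, and mass lumping of arbitrary order with staggered spaces on dual cells \cite{WKCS}. We know of no higher order MFMFE method, symmetric or not, for which \eqref{goal} has been proved on general quadrilaterals or hexahedra. The velocity space of \cite{AKLY} cannot achieve it. Its divergences are those of a mapped Raviart--Thomas space, and these lose accuracy on general quadrilaterals \cite{ABF}.

In this paper we obtain \eqref{goal} for every $k\ge2$ on every shape regular grid, with a symmetric method. The grid may be unstructured and need not be quasi-uniform. There is no coercivity condition and no penalty parameter. As in \cite{AKLY}, two elements are coupled only if they share a vertex. One may keep the pressure space of \cite{AKLY}, or use as few as
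\begin{equation}\label{count}
n_k=\tfrac12k(k+1)+1\ \text{ in 2d},\qquad n_k=\tfrac16k(k+1)(k+2)+k+1\ \text{ in 3d}
\end{equation}
unknowns per element. For $k=4$ in 3d this is 25 instead of 64.

The construction has three parts. First, every vertex receives its own copy of the velocity, and the mass matrix is weighted by the hat function of that vertex. This takes the place of the quadrature rule. Second, the pressure unknowns are interpreted in such a way that the two elements sharing a facet always determine a pressure of degree $k$. Third, explicit weights couple the vertex copies to these facet reconstructions, which gives consistency and symmetry without enlarging the stencil.

Several ingredients have precedents. Localization by hat functions is standard in flux equilibration \cite{BS}. Reconstruction of higher degree polynomials from neighboring cells underlies the recovery method \cite{vLN}, cell-centered Galerkin methods \cite{DP}, and the method of \cite{LMSY}. We select subspaces in general position by Wronskians, as in \cite{GK}. The analysis uses mesh-dependent norms as in \cite{LS} and duality as in \cite{DR}.

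The generality has a cost. The local velocity blocks are larger than those of \cite{AKLY}, and the reconstruction is set up by one sweep over the elements. The pressure $p_h$ superconverges to an interpolant adapted to the method, and we do not claim superconvergence at the Gauss points. The paper is theoretical and contains no numerical experiments.

For $k=1$ the same results hold with $d$ unknowns per element. With one unknown per element we give symmetric first order methods on general grids, and we prove that the superconvergence result of \cite{AKLY} cannot be extended to them. On simplices the first part of the construction suffices, and it yields MFMFE methods for the Brezzi--Douglas--Marini spaces of every degree.

Section 2 defines the method. Sections 3 and 4 bound the velocity and pressure errors. Section 5 treats the lowest order case and Section 6 treats simplicial grids.

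\section{Definition of the method.}

\subsection{Preliminaries.}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected Lipschitz polytope, with boundary split into $\Gd$, of positive measure, and $\Gn$. The problem is
\begin{equation}\label{pde}
\bu=-K\nabla p,\quad \dv\bu=f\ \text{ in }\Omega,\qquad p=g\ \text{ on }\Gd,\qquad \bu\cdot\bn=0\ \text{ on }\Gn,
\end{equation}
where $K$ is symmetric with eigenvalues in $[\kappa_0,\kappa_1]\subset(0,\infty)$. We write $(\cdot,\cdot)_G$ and $\|\cdot\|_G$ for the inner product and norm of $L^2(G)$, omit $G=\Omega$, and use $\langle\cdot,\cdot\rangle$ on surfaces. With $\V=\{\bv\in H(\mathrm{div};\Omega):\bv\cdot\bn=0\text{ on }\Gn\}$, the solution satisfies
\begin{equation}\label{weak}
(K^{-1}\bu,\bv)-(p,\dv\bv)=-\langle g,\bv\cdot\bn\rangle_{\Gd},\qquad \bv\in\V.
\end{equation}

\subsection{The grid and the Raviart--Thomas spaces.}

Let $\Tc_h$ be a conforming partition of $\Omega$ into elements $E=F_E(\Eh)$, where $\Eh=[-1,1]^d$ and $F_E$ is a bilinear or trilinear bijection. The sets $\Gd$ and $\Gn$ are unions of facets (edges in 2d, faces in 3d). Put $h_E=\operatorname{diam}E$, $h=\max h_E$, and $J_E=|\det DF_E|$. Our only geometric hypothesis is shape regularity:
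\begin{equation}\label{shape}
|DF_E|\le\rho h_E,\qquad |(DF_E)^{-1}|\le\rho h_E^{-1}\qquad\text{on }\Eh.
\end{equation}
We assume that $K$ is Lipschitz on each element. It may jump across facets. The Sobolev norms $\|\cdot\|_j$ and seminorms $|\cdot|_j$ are always taken element by element. Positive constants $c,C$ depend only on $k,\rho,\kappa_0,\kappa_1,\Omega,\Gd$, unless stated otherwise.

A facet $e$ has diameter $h_e$ and a fixed unit normal $\bn_e$, which points outward on $\partial\Omega$. The union of the one or two elements containing $e$ is $\omega_e$. Their diameters are comparable to $h_e$. The jump $[z]$ is the trace from the element that $\bn_e$ leaves minus the other trace, and $[z]=z$ on $\partial\Omega$. Boundary facets are planar, since they are analytic surfaces contained in finitely many hyperplanes.

Let $\Pc^j$ be the polynomials of total degree at most $j$ in the physical variables, with $\Pc^{-1}=\{0\}$, and let $P_h^j$ be the elementwise $L^2$-projection onto $\Pc^j$. Let $\Qc^j$ be the polynomials of degree at most $j$ in each reference variable, and $\Qc^j(E)=\Qc^j\circ F_E^{-1}$. Then $\Pc^j\subset\Qc^j(E)$.

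By mapping to $\Eh$, the scaled trace, inverse, and Poincar\'e inequalities hold uniformly. Define $T^jz\in\Pc^j$ on each $E$ by $\int_E\partial^\alpha(z-T^jz)=0$ for $|\alpha|\le j$, and set $T^{-1}=0$. Repeated use of the Poincar\'e inequality gives
\begin{equation}\label{BH}
|z-T^jz|_{i,E}\le Ch_E^{j+1-i}|z|_{j+1,E},\qquad 0\le i\le j+1.
\end{equation}
For piecewise $H^1$ functions we have
\begin{equation}\label{poinc}
\|z\|\le C\|z\|_{1,h},\qquad\text{where}\quad \|z\|_{1,h}^2=\sum_E\|\nabla z\|_E^2+\sum_{e\not\subset\Gn}h_e^{-1}\|[z]\|_e^2 .
\end{equation}
Indeed, there is $\bpsi\in\V\cap H^1(\Omega)^d$ with $\dv\bpsi=z$ and $\|\bpsi\|_1\le C\|z\|$, see the proof of \cite[Lemma 2.1]{AKLY}, and one integrates $(\dv\bpsi,z)$ by parts.

The Raviart--Thomas space $\RT^r(E)$ consists of the fields $\bv=(J_E^{-1}DF_E\hat\bv)\circ F_E^{-1}$ with $\hat v_i\in\Qc^r+\hat x_i\Qc^r$. Its degrees of freedom \cite{BBF} are the facet moments of $\hat\bv\cdot\hat\bn$ against $\Qc^r$ and the moments of $\hat v_i$ against $\hat\partial_i\Qc^r$. Let $\RT_h^r\subset\V$ be the global space and $\Pi$ the canonical interpolant onto $\RT_h^k$.

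\begin{lemma}\label{lem-rt}
{\rm(a)} For $1\le j\le k$ and $z\in\Qc^k(E)$,
\begin{equation}\label{Pi}
(\dv(\bv-\Pi\bv),z)_E=0,\qquad \|\bv-\Pi\bv\|_E+h_E\|\dv(\bv-\Pi\bv)\|_E\le Ch_E^j|\bv|_{j,E}.
\end{equation}
{\rm(b)} If $z|_E\in\Qc^k(E)$ for all $E$, there is $\bv\in\RT_h^k$ with $(\dv\bv,z)\ge c\|z\|_{1,h}^2$ and $\|\bv\|\le C\|z\|_{1,h}$.

\noindent{\rm(c)} If $w\in\Qc^k(E)+\dv\RT^{k+1}(E)$ has mean zero, there is $B_Ew\in\RT^{k+2}(E)$, depending linearly on $w$, with zero normal trace, $\dv B_Ew=w$, and $\|B_Ew\|_E\le Ch_E\|w\|_E$.
\end{lemma}

\begin{proof}
(a) The identity follows from Green's formula on $\Eh$. In 3d the first row of $J_EDF_E^{-1}$ is $\pm\hat\partial_2F_E\times\hat\partial_3F_E$, which has degrees at most $(2,1,1)$. In 2d it has degrees at most $(1,0)$. The other rows are analogous, so $(\Pc^{k-1})^d\subset\RT^k(E)$. The matrix $J_EDF_E^{-1}$ is a polynomial of size $O(h_E^{d-1})$, and hence so are its derivatives. Scaling therefore gives
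\[
\|\Pi\bv\|_E+h_E\|\dv\Pi\bv\|_E\le C(\|\bv\|_E+h_E|\bv|_{1,E}).
\]
Apply this to $\bv-T^{j-1}\bv$ and use \eqref{BH}.

(b) Prescribe $h_e^{d-2}[\hat z]$ as the reference normal trace on each $e\not\subset\Gn$, and give $\hat\bv$ the interior moments of $-h_E^{d-2}\hat\nabla\hat z$. Green's formula and scaling yield both bounds.

(c) Since $J_E\in\Qc^2$, the function $J_E\,w\circ F_E$ lies in $\Qc^{k+2}$, and it has mean zero. The reference divergence maps the Raviart--Thomas fields of index $k+2$ with zero normal trace onto such functions. Fix a right inverse and map it to $E$.
\end{proof}

\subsection{Pressure spaces.}

Fix $k\ge1$, and let $m=\max\{k-2,0\}$ and $\nu_k=\dim\Pc^{k-1}-\dim\Pc^{k-2}$. The number in \eqref{count} is $n_k=\dim\Pc^k-\nu_k$.

\begin{definition}
The pressure space $W_h=\prod_EW(E)$ is admissible if $\Pc^{k-1}\subset W(E)\subset\Qc^k(E)$ and $\dim W(E)\ge n_k$ for every $E$.
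\end{definition}

Since $k^d\ge n_k$ for $k\ge2$, the space $W(E)=\Qc^{k-1}(E)$ of \cite{AKLY} is admissible for every $k\ge2$. Throughout Sections 2--4, $W_h$ is any admissible space.

Choose a space $Y(E)$ with $\dim Y(E)=\dim W(E)$, such that either $\Pc^{k-1}\subset Y(E)\subset\Pc^k$ or $\Pc^k\subset Y(E)\subset\Qc^k(E)$. Let $L:W(E)\to Y(E)$ be a linear $L^2(E)$-isometry that is the identity on $\Pc^{k-1}$. If $W(E)\subset\Pc^k$, we simply take $Y(E)=W(E)$ and $L=I$.

The space $Y(E)$ misses $\nu(E)=\max\{0,\dim\Pc^k-\dim W(E)\}\le\nu_k$ dimensions of $\Pc^k$. We will choose a complement inside
\[
X(E)=\{z\in\Pc^k:(z,q)_E=0\text{ for all }q\in\Pc^m\}
\]
that can be recovered from the transmission conditions on any single facet. Note that $\dim X(E)\ge2\nu_k$: this dimension equals $\nu_{k+1}+\nu_k$ if $k\ge2$, and $d$ if $k=1$.

For $e\subset\partial E$, let
\[
\gamma_{E,e}z=\big(h_e^{1/2}z,\ h_e^{3/2}K\nabla z\cdot\bn_e\big)\in L^2(e)^2
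\]
be the scaled Cauchy data of $z|_E$. Define the facet residual
\[
j_e(z,g)=\begin{cases}
\big(h_e^{1/2}[z],\ h_e^{3/2}[K\nabla z\cdot\bn_e]\big), & e\text{ interior},\\
h_e^{1/2}(z-g), & e\subset\Gd,\\
h_e^{3/2}K\nabla z\cdot\bn_e, & e\subset\Gn,
\end{cases}
\qquad j_e(z)=j_e(z,0).
\]

\begin{lemma}\label{lem-cauchy}
If $z\in\Pc^k$ is $L^2(E)$-orthogonal to $\Pc^{k-2}$, then $\|z\|_E\le C\|\gamma_{E,e}z\|_e$ for every facet $e$ of $E$.
\end{lemma}

\begin{proof}
Scale and translate so that $h_E=1$ and $F_E(0)=0$. The tangential gradient satisfies $\|\nabla_\tau z\|_e\le C\|z\|_e$, and $\kappa_0|\partial_{\bn}z|\le|K\nabla z\cdot\bn_e|+\kappa_1|\nabla_\tau z|$. It therefore suffices to bound $z$ by $\|z\|_e+\|\nabla z\|_e$.

Consider the pairs $(F,z)$ in which $F$ is multilinear, $F(0)=0$, $|DF|\le\rho$, $|(DF)^{-1}|\le\rho$, the polynomial $z\in\Pc^k$ has a unit coefficient vector, and
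\begin{equation}\label{orth}
\int_{\Eh}(zq)\circ F\,|\det DF|=0\qquad\text{for all }q\in\Pc^{k-2}.
\end{equation}
These pairs form a compact set. So we need only exclude that $z$ and $\nabla z$ both vanish on the image $F(\hat e)$ of a reference facet.

In suitable affine coordinates, $F(\hat e)$ contains an open piece of $\{\ell=0\}$, where $\ell=x_d$ for a planar facet and $\ell=x_3-x_1x_2$ for a nonplanar one. Division in the variable $x_d$ gives $z=z_0+z_1\ell+q\ell^2$, with $z_0,z_1$ independent of $x_d$. If $z$ and $\partial_dz$ vanish on that piece, then $z_0=z_1=0$. Thus $z=q\ell^2$ with $q\in\Pc^{k-2}$, and \eqref{orth} forces $q=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-generic}
Let $\Lambda_1,\dots,\Lambda_M$ be linear maps from $\R^n$ into Hilbert spaces. Suppose that each $\Lambda_i$ satisfies $\|\Lambda_ix\|\ge\sigma|x|$ on some subspace of dimension $\nu\ge1$. Then there is a single subspace of dimension $\nu$ on which $\|\Lambda_ix\|\ge c(n,M)\sigma|x|$ for all $i$. It can be taken from a fixed list of $Mn\nu$ subspaces.
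\end{lemma}

\begin{proof}
Let the rows of $U_i\in\R^{\nu\times n}$ be the $\nu$ leading orthonormal right singular vectors of $\Lambda_i$. By the min-max principle, $\|\Lambda_ix\|\ge\sigma|U_ix|$ for all $x$. Let the columns of $G(t)\in\R^{n\times\nu}$ be $(1,t,\dots,t^{n-1})^T$ and its first $\nu-1$ derivatives. Then $\det U_iG(t)$ is the Wronskian of $\nu$ linearly independent polynomials, so it is a nonzero polynomial of degree less than $n\nu$. Hence
\[
\max_{t\in\{1,\dots,Mn\nu\}}\ \min_i|\det U_iG(t)|>0 .
\]
This quantity is continuous on the compact set of $M$-tuples of matrices with orthonormal rows, so it has a positive lower bound. Take the range of $G(t)$ for a maximizing $t$.
\end{proof}

\begin{theorem}\label{thm-N}
There are subspaces $N(E)\subset X(E)$ of dimension $\nu(E)$ such that
\begin{align}
\|\zeta\|_E&\le C\|y+\zeta\|_E &&\text{for all }y\in Y(E),\ \zeta\in N(E),\label{N1}\\
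\|\zeta\|_{\omega_e}&\le C\|j_e(\zeta)\|_e &&\text{for all facets $e$ and all }\zeta\in N(\omega_e):=\textstyle\prod_{E\supset e}N(E).\label{N2}
\end{align}
\end{theorem}

\begin{proof}
Visit the elements in any order. If $\nu(E)=0$, put $N(E)=\{0\}$. Otherwise apply Lemma \ref{lem-generic} in $X(E)$, with the $L^2(E)$-norm, to the maps listed below. There are at most $2d+1$ of them. We check that each is uniformly bounded below on a subspace of dimension at least $\nu(E)$.

(i) The projection onto the orthogonal complement of $Y(E)$ in $\Pc^k$. This complement lies in $X(E)$ and has dimension $\nu(E)$, and the map is the identity on it.

(ii) For each facet $e$ shared with an element $E'$ already visited, the map that sends $z$ to the component of $\gamma_{E,e}z$ orthogonal to $\gamma_{E',e}N(E')$. It agrees with $\gamma_{E,e}$ on a subspace of dimension at least $\dim X(E)-\nu_k\ge\nu_k$. There Lemma \ref{lem-cauchy} applies.

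(iii) For each $e\subset\partial E\cap\Gd$, the map $j_e$. Since $e$ is planar, $\partial_{\bn}z|_e=0$ amounts to at most $\nu_k$ conditions. On the resulting subspace use Lemma \ref{lem-cauchy} with $K=I$.

(iv) For each $e\subset\partial E\cap\Gn$, the map $j_e$. Let $\ell$ be the signed distance to the hyperplane of $e$. If $k\ge2$, the space $X(E)\cap\ell\Pc^{k-1}$ has dimension at least $\nu_k$ and its members vanish on $e$, so Lemma \ref{lem-cauchy} applies. If $k=1$, use the span of $z=\ell-T^0\ell$, for which $|K\nabla z\cdot\bn_e|\ge\kappa_0$.

Map (i) gives \eqref{N1}, and maps (iii) and (iv) give \eqref{N2} on the boundary. Let $e$ be shared by $E$ and an earlier element $E'$. Map (ii) gives $\|\zeta\|_E\le C\|j_e(\zeta)\|_e$. Lemma \ref{lem-cauchy} and an inverse inequality then give
\[
\|\zeta\|_{E'}\le C\|\gamma_{E',e}\zeta\|_e\le C\big(\|j_e(\zeta)\|_e+\|\zeta\|_E\big)\le C\|j_e(\zeta)\|_e.\qedhere
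\]
\end{proof}

The selection takes a bounded amount of work per element. It is not needed at all if $\dim W(E)\ge\dim\Pc^k$.

Put $Z(E)=Y(E)\oplus N(E)$, so that $\Pc^k\subset Z(E)\subset\Qc^k(E)$. Define $\pi:Z(E)\to W(E)$ by $\pi(Lw+\zeta)=w$. By \eqref{N1}, and because $(Lw,q)_E=(Lw,Lq)_E=(w,q)_E$ for $q\in\Pc^{k-1}$,
\begin{equation}\label{pi}
\|\pi z\|_E\le C\|z\|_E,\qquad \pi=I\text{ on }\Pc^{k-1},\qquad (z-\pi z,q)_E=0\text{ for }q\in\Pc^m.
\end{equation}

\subsection{Reconstruction on facets.}

For $w\in W_h$ define, on $\omega_e$,
\[
R_e(w,g)=Lw+\zeta,\qquad\text{where }\zeta\in N(\omega_e)\text{ minimizes }\|j_e(Lw+\zeta,g)\|_e.
\]
By \eqref{N2} the minimizer is unique and linear in $(w,g)$. On each element put $R(w,g)=\frac1{2d}\sum_{e\subset\partial E}R_e(w,g)$. We abbreviate $R_ew=R_e(w,0)$ and $Rw=R(w,0)$. By construction $\pi R_ew=\pi Rw=w$. Hence, by \eqref{pi},
\begin{equation}\label{moments}
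(R_ew-w,q)_E=(Rw-w,q)_E=0\qquad\text{for }q\in\Pc^m,\ e\subset\partial E.
\end{equation}

\begin{lemma}\label{lem-R}
We have $\|R_ew\|_{\omega_e}\le C\|w\|_{\omega_e}$, and $R_e1=1$ if $e\not\subset\Gd$. Moreover,
\begin{equation}\label{R1}
\sum_eh_e^{-2}\|R_ew-w\|_{\omega_e}^2\le C\|w\|_{1,h}^2 .
\end{equation}
If $p$ solves \eqref{pde} and is piecewise $H^{j+1}$ with $1\le j\le k$, then
\begin{equation}\label{R2}
\|p-R_e(\pi T^jp,g)\|_{\omega_e}\le Ch_e^{j+1}|p|_{j+1,\omega_e}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z|_E\in Z(E)$ for $E\supset e$. Then $\zeta=R_e(\pi z,g)-z$ minimizes $\|j_e(z,g)+j_e(\zeta)\|_e$ over $N(\omega_e)$. So $-j_e(\zeta)$ is an orthogonal projection of $j_e(z,g)$, and \eqref{N2} gives
\begin{equation}\label{R0}
\|R_e(\pi z,g)-z\|_{\omega_e}\le C\|j_e(z,g)\|_e .
\end{equation}
With $g=0$, the choice $z=Lw$ and inverse inequalities prove the first claim, and $z=1$ proves the second.

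It follows that $\|R_ew-w\|_{\omega_e}\le C\|w-t\|_{\omega_e}$, where $t$ is any constant if $e\not\subset\Gd$, and $t=0$ otherwise. The Poincar\'e and trace inequalities now give \eqref{R1}.

Finally, $j_e(p,g)=0$. The trace inequality and \eqref{BH} give
\[
\|j_e(T^jp,g)\|_e=\|j_e(T^jp-p)\|_e\le C\sum_{i=0}^2h_e^i|p-T^jp|_{i,\omega_e}\le Ch_e^{j+1}|p|_{j+1,\omega_e}.
\]
Thus \eqref{R2} follows from \eqref{R0} with $z=T^jp$.
\end{proof}

\subsection{The velocity space and its inner product.}

For a vertex $a$, let $\omega_a$ be the union of the elements containing $a$, and let $\phi_a$ be the mapped multilinear hat function. Define
\[
\Sigma_a=\RT_h^k|_{\omega_a},\qquad \Sigma_h=\prod_a\Sigma_a,\qquad (\uu,\vv)_h=\sum_a(\phi_aK^{-1}\bu_a,\bv_a)_{\omega_a},
\]
and let $\|\cdot\|_h$ be the associated norm. A family $\vv=(\bv_a)\in\Sigma_h$ has the average $\bar\bv=\sum_a\phi_a\bv_a\in\RT_h^{k+1}$. We identify a field $\mathbf q\in\RT_h^k$ with the family of its restrictions. Then $\bar{\mathbf q}=\mathbf q$, and the block diagonal inner product is exact on such fields:
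\begin{equation}\label{exact}
(\mathbf q,\vv)_h=(K^{-1}\mathbf q,\bar\bv),\qquad \mathbf q\in\RT_h^k,\ \vv\in\Sigma_h.
\end{equation}

Next we couple vertices to facets. Let $a=F_E(\hat a)$ with $\hat a\in\{\pm1\}^d$, and let $e\ni a$ be the image of the facet $\{\hat x_i=\hat a_i\}$. Define a weight on $E$ by
\[
\theta_{a,e}=\frac1d\,\phi_a+\frac1{d\,2^d}\big(\hat a_{i+1}\hat x_{i+1}-\hat a_i\hat x_i\big)\circ F_E^{-1},
\]
with indices taken modulo $d$. On each element,
\begin{equation}\label{theta}
\sum_{e\ni a}\theta_{a,e}=\phi_a,\qquad \sum_{a\in e}\theta_{a,e}=\frac1{2d}.
\end{equation}
In the first sum the correction terms telescope. For the second, use $\sum_{a\in e}\phi_a\circ F_E=\frac12(1+\hat a_i\hat x_i)$ and $\sum_{a\in e}\hat a_{i+1}=0$. Now set
\[
\mu_{E,e}(\vv)=\dv\sum_{a\in e}\theta_{a,e}\bv_a\ \text{ on }E,\qquad
b(\vv,w)=\sum_E\sum_{e\subset\partial E}(\mu_{E,e}(\vv),R_ew)_E .
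\]
The two identities in \eqref{theta} give, respectively,
\begin{equation}\label{two}
\sum_{e\subset\partial E}\mu_{E,e}(\vv)=\dv\bar\bv\ \text{ for }\vv\in\Sigma_h,\qquad
\mu_{E,e}(\bv)=\frac1{2d}\dv\bv\ \text{ for }\bv\in\RT_h^k.
\end{equation}
In particular, $b(\bv,w)=(\dv\bv,Rw)$ for $\bv\in\RT_h^k$. Equivalence of norms on $\Eh$ shows that $\|\bv_a\|_E\le C\|\phi_a^{1/2}\bv_a\|_E$, and so
\begin{equation}\label{mu}
\|\bar\bv\|^2+\sum_E\sum_{e\subset\partial E}h_E^2\|\mu_{E,e}(\vv)\|_E^2\le C\|\vv\|_h^2 .
\end{equation}

The next lemma shows that $b$ is the exact divergence form of a conforming velocity.

\begin{lemma}\label{lem-J}
There is a linear map $\Jc:\Sigma_h\to\RT_h^{k+2}$ such that, for all $\vv\in\Sigma_h$ and $w\in W_h$,
\begin{equation}\label{J1}
\dv\Jc\vv\in W_h,\qquad (\dv\Jc\vv,w)=b(\vv,w),\qquad \|\Jc\vv\|\le C\|\vv\|_h .
\end{equation}
For $\bv\in\RT_h^k$ and every piecewise $\Pc^{k-2}$ function $f_0$,
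\begin{equation}\label{J2}
\|\Jc\bv-\bv\|\le Ch\|\dv\bv-f_0\|.
\end{equation}
The image of $\Sigma_a$ is supported in $\omega_a$ and has zero normal trace on all facets not containing $a$.
\end{lemma}

\begin{proof}
Define $D\vv\in W_h$ by $(D\vv,w)=b(\vv,w)$. Let $\chi_e$ be the indicator of the element that $\bn_e$ leaves. Let $\bpsi_e$ be the lowest order Raviart--Thomas field with unit flux through $e$ and no flux through other facets, so that $\|\bpsi_e\|\le Ch_e^{1-d/2}$. Put
\[
c_e=\sum_{E\supset e}(\mu_{E,e}(\vv),R_e\chi_e-\chi_e)_E .
\]
Since $R_e1=1$ off $\Gd$, we have $c_e=0$ on $\Gn$. For the same reason, and by \eqref{two},
\begin{equation}\label{ce}
b(\vv,w)-(\dv\bar\bv,w)=\sum_ec_e[w]_e\qquad\text{for all piecewise constant }w.
\end{equation}
For these $w$ we also have $(\dv\bpsi_e,w)=[w]_e$. Hence we may define
\begin{equation}\label{Jdef}
\tilde\bv=\bar\bv+\sum_ec_e\bpsi_e,\qquad \Jc\vv=\tilde\bv+\sum_EB_E(D\vv-\dv\tilde\bv),
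\end{equation}
because $D\vv-\dv\tilde\bv$ has mean zero on each element. Then $\dv\Jc\vv=D\vv$. The support properties hold because a member of $\Sigma_a$ contributes to $\mu_{E,e}$ only if $a\in e$, and then $\omega_e\subset\omega_a$.

Put $\eta_e=\sum_{E\supset e}\|\mu_{E,e}(\vv)\|_E$. Since $R_e$ is bounded,
\[
|c_e|\le Ch_e^{d/2}\eta_e,\qquad \|D\vv\|_E\le C\sum_{e\subset\partial E}\eta_e .
\]
With \eqref{mu} and Lemma \ref{lem-rt}(c), this proves \eqref{J1}.

For $\bv\in\RT_h^k$ let $\eta=\dv\bv-f_0$. By \eqref{two} and \eqref{moments},
\[
c_e=\frac1{2d}(\eta,R_e\chi_e-\chi_e)_{\omega_e},\qquad (D\bv-f_0,w)=(\eta,Rw).
\]
Thus $|c_e|\le Ch_e^{d/2}\|\eta\|_{\omega_e}$ and, since $f_0\in W_h$, $\|D\bv-\dv\bv\|\le C\|\eta\|$. Inserting these bounds into \eqref{Jdef} gives \eqref{J2}.
\end{proof}

\subsection{The MFMFE method of order $k$.}

The Dirichlet data enter through the functional
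\[
G(\vv)=-\langle g,\bar\bv\cdot\bn\rangle_{\Gd}+\sum_E\sum_{e\subset\partial E\cap\Gd}(\mu_{E,e}(\vv),R_e(0,g))_E .
\]
We seek $(\uu_h,p_h)\in\Sigma_h\times W_h$ such that
\begin{align}
(\uu_h,\vv)_h-(p_h,\dv\Jc\vv)&=G(\vv), &&\vv\in\Sigma_h,\label{m1}\\
(\dv\Jc\uu_h,w)&=(f,w), &&w\in W_h.\label{m2}
\end{align}
The discrete velocity is $\bu_h=\Jc\uu_h\in\V$. By \eqref{J1} and \eqref{m2}, $\dv\bu_h$ is the $L^2$-projection of $f$ onto $W_h$, so mass is conserved on every element. The system can be assembled from $b$ without computing $\Jc$.

\begin{theorem}
The method \eqref{m1}--\eqref{m2} is uniquely solvable, and
\begin{equation}\label{infsup}
\|w\|_{1,h}\le C\sup_{0\ne\vv\in\Sigma_h}\frac{b(\vv,w)}{\|\vv\|_h},\qquad w\in W_h.
\end{equation}
\end{theorem}

\begin{proof}
Let $z=Rw$. For $\bv\in\RT_h^k$ we have $b(\bv,w)=(\dv\bv,z)$ and $\|\bv\|_h\le C\|\bv\|$. By Lemma \ref{lem-rt}(b), the supremum is at least $c\|z\|_{1,h}$. Since $\pi z=w$ and $\pi$ fixes constants,
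\[
\|w-z\|_E=\|(\pi-I)(z-T^0z)\|_E\le Ch_E\|\nabla z\|_E .
\]
Inverse inequalities give $\|w\|_{1,h}\le C\|z\|_{1,h}$, which proves \eqref{infsup}. For zero data, testing with $(\uu_h,p_h)$ gives $\uu_h=0$, and then \eqref{infsup} gives $p_h=0$. The system is square, so it is uniquely solvable.
\end{proof}

\subsection{The pressure system and its stencil.}

\begin{proposition}
The method reduces to a symmetric and positive definite system for $p_h$, in which two elements are coupled only if they share a vertex. The normal velocity on a facet depends only on the pressures in the elements touching that facet, and on adjacent boundary data.
\end{proposition}

\begin{proof}
The matrix of $(\cdot,\cdot)_h$ has one symmetric positive definite block $\mathsf A_a$ for each vertex. The matrix $\mathsf B_a$ of $b$ on $\Sigma_a\times W_h$ involves only the pressures in $\omega_a$. Thus \eqref{m1} determines the component of $\uu_h$ in $\Sigma_a$ from these pressures and the boundary data. The reduced matrix is $\sum_a\mathsf B_a\mathsf A_a^{-1}\mathsf B_a^T$, which is definite by \eqref{infsup}. The last claim follows from Lemma \ref{lem-J}.
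\end{proof}

\begin{remark}
The map $\Jc$ need not be injective, so $\Sigma_h$ is a redundant set of coordinates for the velocity space $\Jc\Sigma_h$. If a true basis is wanted, take an orthonormal basis of each $\Sigma_a$. To the image of each basis vector add a smooth divergence-free field of norm $h^k$, with small and pairwise disjoint supports inside elements of $\omega_a$. This makes $\Jc$ injective, leaves the linear system unchanged, and alters $\bu_h$ by $h^k\|\uu_h\|_h$ in norm.
\end{remark}

\section{Velocity error analysis.}

We write $\Ec_j=|\bu|_j+|p|_{j+1}$. Under the assumption of \cite{AKLY} that $K^{-1}$ is uniformly piecewise $W^{k,\infty}$, the relation $\nabla p=-K^{-1}\bu$ gives $\Ec_k\le C(K)\|\bu\|_k$. So the estimates below need no more regularity than those of \cite{AKLY}.

For $1\le j\le k$, put $\bu_I=\Pi\bu$ and $p_I=\pi T^jp$, and define the residuals
\[
r(\vv)=(\bu_I,\vv)_h-b(\vv,p_I)-G(\vv),\qquad s(w)=b(\bu_I,w)-(f,w).
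\]

\begin{lemma}\label{lem-res}
If $\Ec_j<\infty$, then
\begin{align}
r(\vv)&=(K^{-1}(\bu_I-\bu),\bar\bv)+\sum_E\sum_{e\subset\partial E}\big(\mu_{E,e}(\vv),\,p-R_e(p_I,g)\big)_E,\label{r}\\
s(w)&=(f,Rw-w),\label{s}
\end{align}
and
\begin{equation}\label{res}
|r(\vv)|\le Ch^j\Ec_j\|\vv\|_h,\qquad |s(w)|\le Ch^j\Ec_j\|w\|_{1,h}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{exact} and the definitions,
\[
r(\vv)=(K^{-1}\bu_I,\bar\bv)-\sum_E\sum_{e\subset\partial E}(\mu_{E,e}(\vv),R_e(p_I,g))_E+\langle g,\bar\bv\cdot\bn\rangle_{\Gd}.
\]
Subtract \eqref{weak}, tested with $\bar\bv$, and use the first identity in \eqref{two}. This gives \eqref{r}. The bound on $r$ follows from \eqref{Pi}, \eqref{R2}, and \eqref{mu}.

The second identity in \eqref{two} and \eqref{Pi} give $b(\bu_I,w)=(\dv\bu_I,Rw)=(f,Rw)$, which is \eqref{s}. By \eqref{moments} we may replace $f$ in \eqref{s} by $f-T^{j-2}f$. Its norm on $E$ is at most $Ch_E^{j-1}|\bu|_{j,E}$, and \eqref{R1} completes the proof.
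\end{proof}

\subsection{Optimal convergence for the velocity.}

\begin{theorem}\label{thm-u}
Let $\Tc_h$ satisfy \eqref{shape} and let $W_h$ be admissible, for instance $W(E)=\Qc^{k-1}(E)$ with $k\ge2$. Then the velocity of the method \eqref{m1}--\eqref{m2} satisfies
\[
\|\bu-\bu_h\|\le Ch^k\big(|\bu|_k+|p|_{k+1}\big),\qquad \|\dv(\bu-\bu_h)\|\le Ch^k|\dv\bu|_k .
\]
\end{theorem}

\begin{proof}
Take $j=k$, and let $\xx=\bu_I-\uu_h$ and $\varepsilon=p_I-p_h$. The error equations are
\begin{equation}\label{err}
(\xx,\vv)_h-b(\vv,\varepsilon)=r(\vv),\qquad b(\xx,w)=s(w).
\end{equation}
The first equation, \eqref{infsup}, and \eqref{res} give $\|\varepsilon\|_{1,h}\le C(\|\xx\|_h+h^k\Ec_k)$. Testing with $(\xx,\varepsilon)$ gives
\[
\|\xx\|_h^2=r(\xx)+s(\varepsilon)\le Ch^k\Ec_k\big(\|\xx\|_h+h^k\Ec_k\big).
\]
Hence
\begin{equation}\label{energy}
\|\xx\|_h+\|\varepsilon\|_{1,h}\le Ch^k\Ec_k .
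\end{equation}
Now write
\[
\bu-\bu_h=(\bu-\bu_I)+(\bu_I-\Jc\bu_I)+\Jc\xx .
\]
The first term is bounded by \eqref{Pi}, and the third by \eqref{J1} and \eqref{energy}. For the second, \eqref{J2} with $f_0=T^{k-2}f$ gives
\[
\|\bu_I-\Jc\bu_I\|\le Ch\big(\|\dv(\bu_I-\bu)\|+\|f-T^{k-2}f\|\big)\le Ch^k|\bu|_k .
\]
Finally, $\dv\bu_h$ is the $L^2$-projection of $f$ onto a space containing $T^{k-1}f$, so \eqref{BH} gives the divergence estimate.
\end{proof}

\section{Error estimates for the pressure.}

We keep the notation $p_I=\pi T^kp$, $\xx$, and $\varepsilon$ from the last proof.

\subsection{Optimal convergence for the pressure.}

\begin{theorem}\label{thm-p}
Under the assumptions of Theorem \ref{thm-u}, $\|p-p_h\|\le Ch^k(\Ec_k+|p|_k)$.
\end{theorem}

\begin{proof}
By \eqref{pi}, $p_I-T^{k-1}p=\pi(T^kp-T^{k-1}p)$. Thus \eqref{BH} gives
\begin{equation}\label{pI}
\|p-p_I\|\le Ch^k(|p|_k+|p|_{k+1}).
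\end{equation}
The remaining part $\|\varepsilon\|$ is bounded by \eqref{poinc} and \eqref{energy}.
\end{proof}

\begin{remark}\label{rem-abs}
The proofs of unique solvability and of Theorems \ref{thm-u} and \ref{thm-p} use the construction only through \eqref{J1}, \eqref{J2}, \eqref{infsup}, \eqref{res}, \eqref{pI}, and the bound in \eqref{Pi}. They apply to any variant with these properties.
\end{remark}

\subsection{Superconvergence of the pressure.}

We assume piecewise $H^2$ regularity: the solution $(\bu^*,\varphi)$ of \eqref{pde} with any source $f^*\in L^2(\Omega)$ and $g=0$ satisfies
\begin{equation}\label{reg}
\|\bu^*\|_1+\|\varphi\|_2\le C_{\rm reg}\|f^*\|.
\end{equation}
The postprocessed pressure is the local reconstruction $p_h^*=R(p_h,g)$.

\begin{theorem}\label{thm-super}
Assume \eqref{reg} and the hypotheses of Theorem \ref{thm-u}. If $k\ge2$, then
\[
\|p_I-p_h\|+\|P_h^m(p-p_h)\|+\|p-p_h^*\|\le Ch^{k+1}\Ec_k,
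\]
where $C$ also depends on $C_{\rm reg}$. If $k=1$, the same holds with $\Ec_1+|f|_1$ in place of $\Ec_k$.
\end{theorem}

\begin{proof}
Take $f^*=\varepsilon$. Let $\bu_I^*=\Pi\bu^*$ and $\varphi_I=\pi T^1\varphi$, and let $r^*,s^*$ be their residuals. By \eqref{err} and the symmetry of $(\cdot,\cdot)_h$,
\begin{equation}\label{dual}
\begin{split}
\|\varepsilon\|^2&=b(\bu_I^*,\varepsilon)-s^*(\varepsilon)=(\xx,\bu_I^*)_h-r(\bu_I^*)-s^*(\varepsilon)\\
&=r^*(\xx)-s^*(\varepsilon)+s(\varphi_I)-r(\bu_I^*).
\end{split}
\end{equation}
Lemma \ref{lem-res} with $j=1$, together with \eqref{reg} and \eqref{energy}, bounds the first two terms by $Ch^{k+1}\Ec_k\|\varepsilon\|$.

By \eqref{s} and \eqref{moments}, the third term is $(f-T^mf,R\varphi_I-\varphi_I)$. If $k\ge2$, then $\varphi_I=T^1\varphi$. By \eqref{BH} and \eqref{R2}, the two factors then have norms at most $Ch^{k-1}|\bu|_k$ and $Ch^2|\varphi|_2$. If $k=1$, we also use \eqref{pI}, and the norms are at most $Ch|f|_1$ and $Ch\|\varphi\|_2$.

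For the last term, integration by parts and \eqref{Pi} give
\[
(K^{-1}(\bu_I-\bu),\bu^*)=-(\bu_I-\bu,\nabla\varphi)=(\dv(\bu_I-\bu),\varphi-T^1\varphi).
\]
Hence, by \eqref{r} and \eqref{two},
\[
r(\bu_I^*)=(K^{-1}(\bu_I-\bu),\bu_I^*-\bu^*)+(\dv(\bu_I-\bu),\varphi-T^1\varphi)+(\dv\bu_I^*,p-R(p_I,g)).
\]
By \eqref{Pi}, \eqref{BH}, \eqref{R2}, and \eqref{reg}, these terms are bounded by $C\Ec_k\|\varepsilon\|$ times $h^k\cdot h$, $h^{k-1}\cdot h^2$, and $h^{k+1}$, respectively. This proves the bound on $\|\varepsilon\|$.

The other two bounds follow from
\[
P_h^m(p-p_h)=P_h^m(p-T^kp+\varepsilon),\qquad p-p_h^*=p-R(p_I,g)+R\varepsilon,
\]
where the first identity uses \eqref{pi}, together with \eqref{BH} and Lemma \ref{lem-R}.
\end{proof}

For $k\ge2$, this theorem does not need the additional assumptions $K^{-1}\in W^{k+1,\infty}$ and $\dv\bu\in H^k$ made for superconvergence in \cite{AKLY}.

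\section{The lowest order case.}

For $k=1$ an admissible space has at least $d$ unknowns per element. In this section $W_h$ is instead the space of piecewise constants.

\subsection{Failure of superconvergence.}

Superconvergence may refer to the cell averages $P_h^0p$ or, as in \cite{AKLY}, to the averages $Q_h^0p$ of $p\circ F_E$ over $\Eh$. For smooth $p$ on $h^2$-parallelograms the two differ by $O(h^2)$. We show that both versions fail on general grids.

Let $\omega_E^0=E$, and let $\omega_E^{i+1}$ be the union of the elements touching $\omega_E^i$.

\begin{definition}
A method has width $M$ on a quasi-uniform family of grids if there is $C_0$, independent of $h$, such that for $f=0$
\[
\|\bu_h\|_E\le C_0h^{-1}\min_{t\in\R}\|p_h-t\|_{\omega_E^M}\qquad\text{whenever }\omega_E^M\cap\partial\Omega=\emptyset .
\]
It is symmetric if, for $g=0$, the map $f\mapsto p_h$ is self-adjoint in $L^2(\Omega)$.
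\end{definition}

The first condition expresses that the velocity is computed from nearby pressure differences with bounded transmissibilities. The methods of \cite{WY,IWY,AKLY} are symmetric and have width one.

\begin{theorem}\label{thm-no}
Let $\Omega=(-1,1)^d$, $\Gd=\partial\Omega$, and $K=I$. Consider methods with piecewise constant $p_h$.

\noindent{\rm(a)} For every $M$ there is a shape regular, quasi-uniform family of grids with convex elements on which, for $p=x_2$, every method of width $M$ satisfies
\[
\liminf_{h\to0}\big(\|\bu-\bu_h\|+h^{-1}\|P_h^0p-p_h\|\big)>0 .
\]
{\rm(b)} There are such a family and two solutions $p_1,p_2\in C_c^\infty(\Omega)$ for which every symmetric method satisfies
\[
\liminf_{h\to0}\ h^{-1}\max_{i=1,2}\|Q_h^0p_i-p_{i,h}\|>0 .
\]
\end{theorem}

\begin{proof}
We take $d=2$. For $d=3$ the same computations apply to the products of the grids with uniform partitions in $x_3$.

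(a) Let $q=M+1$. Put $s_j=(169q^2-12j^2)^{1/2}$ for $|j|\le q$, and extend this sequence with period $2q$. Then $12q<s_j\le13q$, and for $-q\le j<q$,
\begin{equation}\label{sj}
s_{j+1}^2-s_j^2=-12(2j+1),\qquad\text{so that}\quad |s_{j+1}-s_j|<1 .
\end{equation}
For a large integer $n$ let $\sigma_j=\min\{s_j,n-|j|\}$, so that $|\sigma_{j+1}-\sigma_j|\le1$. Consider the logically rectangular grid with vertices
\[
n^{-1}\big(i,\ j+(-1)^i\sigma_j/2\big),\qquad |i|,|j|\le n .
\]
Its elements are trapezoids of width $1/n$. Their vertical sides have lengths between $1/(2n)$ and $3/(2n)$, and their other sides have slopes at most $13q$ in modulus. So the family is shape regular and quasi-uniform.

An element between the grid lines $j$ and $j+1$ has area $n^{-2}$, and the mean of $nx_2$ over it is
\[
\frac12\int_{-1/2}^{1/2}\big((j+1+\sigma_{j+1}t)^2-(j+\sigma_jt)^2\big)\,dt=j+\frac12+\frac{\sigma_{j+1}^2-\sigma_j^2}{24}.
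\]
Where $\sigma=s$, \eqref{sj} shows that this mean equals $2ql$ in all rows $j$ with $2ql-q\le j<2ql+q$.

Let $A$ be the union of the elements whose lower left vertex has indices $|i|,|j|\le n-15q$ with $j$ divisible by $2q$. Then $|A|\to2/q$. For $E\subset A$, the function $P_h^0p$ is constant on $\omega_E^M$. Choosing this constant in the definition of width gives $\|\bu_h\|_A\le C(M)C_0h^{-1}\|p_h-P_h^0p\|$. Since $|\bu|=1$,
\[
|A|^{1/2}\le\|\bu-\bu_h\|+C(M)C_0h^{-1}\|p_h-P_h^0p\|.
\]

(b) Divide $\Omega$ into squares of side $H$, and cut each square into two triangles. Let $\delta=(1/20,0)$. Split each triangle $\tau$, with centroid $x_\tau$, into three convex quadrilaterals by joining $x_\tau+H\delta$ to the edge midpoints. Let $x_E$ be the mean of the vertices of $E$.

Place the origin at $x_\tau$. Let $A_i$ be the vertices of $\tau$, and write $H\delta=\sum\lambda_iA_i$ in barycentric coordinates. The quadrilateral at $A_i$ has area $\frac12(1-\lambda_i)|\tau|$ and $x_E=\frac38A_i+\frac14H\delta$. Therefore
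\[
\sum_{E\subset\tau}|E|(x_E-x_\tau)=\Big(\frac14-\frac3{16}\Big)|\tau|H\delta=\frac{|\tau|H\delta}{16}.
\]
For smooth $p$ we have $Q_h^0p|_E=p(x_E)+O(H^2)$. Writing $\partial_\delta=\delta\cdot\nabla$, Taylor expansion on each triangle gives, for smooth $\eta$,
\begin{equation}\label{bias}
(Q_h^0p-p,\eta)=\frac H{16}(\partial_\delta p,\eta)+O(H^2).
\end{equation}
Choose $0\ne p_1\in C_c^\infty(\Omega)$, $p_2=\partial_\delta p_1$, and $f_i=-\Delta p_i$. Then $(p_1,f_2)=(p_2,f_1)$ and
\[
(\partial_\delta p_1,f_2)=-(\partial_\delta p_2,f_1)=\|\nabla p_2\|^2>0 .
\]
A symmetric method also has $(p_{1,h},f_2)=(p_{2,h},f_1)$. By \eqref{bias},
\[
(Q_h^0p_1-p_{1,h},f_2)-(Q_h^0p_2-p_{2,h},f_1)=\frac H8\|\nabla p_2\|^2+O(H^2),
\]
which proves the claim.
\end{proof}

\subsection{First order convergence with one unknown per element.}

\begin{theorem}\label{thm-one}
Let $\Tc_h$ satisfy \eqref{shape} and have at least $d+1$ elements. There is a method of the form \eqref{m1}--\eqref{m2} with piecewise constant pressures, a block diagonal mass matrix, and a symmetric positive definite pressure system, for which the estimates of Theorems \ref{thm-u} and \ref{thm-p} hold with $k=1$. It can be chosen

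\noindent{\rm(a)} of width $2d+1$ on any such grid;

\noindent{\rm(b)} of width one, with a $3^d$-point stencil, if the grid is logically rectangular and $\Gd=\partial\Omega$.
\end{theorem}

\begin{proof}
We verify the properties listed in Remark \ref{rem-abs}.

(a) For each $E$ fix a set $S_E\ni E$ of $d+1$ elements that is connected through facets. Each element lies in a bounded number of these sets. For piecewise affine $z$ on $S=S_E$, let $|z|_S^2=\sum\|j_e(z)\|_e^2$, summed over the facets shared by two elements of $S$. Lemma \ref{lem-cauchy} applies to all affine functions, so
\begin{equation}\label{prop}
\|z\|_S\le C(\|z\|_{E'}+|z|_S)\qquad\text{for each }E'\in S.
\end{equation}

We choose a point $x_{E'}\in E'$ in each element, one element at a time. Let $Z_S^i$ be the space of piecewise affine functions that vanish at the first $i$ points chosen in $S$. Its dimension is $(d+1)^2-i$. We maintain the property that $\|z\|_S\le C|z|_S$ on a subspace of $Z_S^i$ of dimension $d(d+1)$. For $i=0$ this follows from \eqref{prop}, using the functions that vanish on one element.

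Let $E'\in S$ be the next element, so that $i\le d$. Diagonalize $|\cdot|_S^2$ in an $L^2$-orthonormal basis of $Z_S^i$. Let $U$ be the span of the $d(d+1)$ leading eigenvectors, and let $y$ be another eigenvector. Since $y$ is affine on $E'$, the subset of $E'$ where $h_{E'}^{d/2}|y|<t\|y\|_{E'}$ has measure at most $Ct|E'|$. We can therefore choose an interior point $x_{E'}$ such that
\[
\|y\|_{E'}\le Ch_{E'}^{d/2}|y(x_{E'})|
\]
simultaneously for all sets $S$ containing $E'$.

Suppose that $z=z'+ty$, with $z'\in U$, vanishes at $x_{E'}$. Since $|z|_S^2=|z'|_S^2+t^2|y|_S^2$, we have $\|z'\|_S\le C|z|_S$. By \eqref{prop},
\[
|t|\le C|t|\big(\|y\|_{E'}+|y|_S\big)\le C\big(h_{E'}^{d/2}|z'(x_{E'})|+|z|_S\big)\le C|z|_S .
\]
These $z$ form a space of dimension at least $d(d+1)$, so the property persists. At the end it holds on all of $Z_S^{d+1}$.

Put $\pi z|_E=z(x_E)$. Let $Rw|_E$ be the restriction to $E$ of the minimizer of $|z|_{S_E}$ subject to $\pi z=w$. Use $Rw$ in place of every $R_e(w,g)$ in the definitions of $b$ and $G$. The proof of Lemma \ref{lem-R}, with $S_E$ in place of $\omega_e$, gives $R1=1$,
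\[
\sum_Eh_E^{-2}\|Rw-w\|_E^2\le C\|w\|_{1,h}^2,\qquad \|p-R\pi T^1p\|_E\le Ch_E^2|p|_{2,S_E}.
\]
The proofs of \eqref{infsup}, \eqref{res}, and \eqref{pI} are then unchanged, since for $k=1$ they do not use \eqref{moments}.

The functional $w\mapsto(\dv\bar\bv,Rw-w)_E$ depends only on $w|_{S_E}$ and vanishes on constants. So it is a combination of the jumps of $w$ along a spanning tree of $S_E$, with coefficients bounded by $Ch_E^{d/2}\|\dv\bar\bv\|_E$. Summation over $E$ gives \eqref{ce}. Define $\Jc$ by \eqref{Jdef}. Here $D\vv=P_h^0\dv\tilde\bv$, so
\[
\|\Jc\vv-\bar\bv\|^2\le C\sum_Eh_E^2\|\dv\bar\bv\|_E^2 ,
\]
and \eqref{J1} and \eqref{J2} follow. The map $R$, the vertex solves, and the correction in $\Jc$ reach at most $d$, $1$, and $d$ layers, respectively.

(b) Index the elements $E_\alpha$ so that their vertices are $a_{\alpha+\beta}$, $\beta\in\{0,1\}^d$. Let $R(w,g)$ be the continuous mapped multilinear function equal to $w|_{E_\alpha}$ at $a_\alpha$, and to $g$ at the remaining vertices, all of which lie on $\partial\Omega$. Take $\Sigma_h=\prod_E\RT^1(E)$ with the inner product $(K^{-1}\cdot,\cdot)$. Define $b$ and $G$, linear in $w$ and $g$ respectively, by
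\[
b(\bv,w)+G(\bv)=-(\bv,\nabla R(w,g))+\langle\bv\cdot\bn,R(w,g)-g\rangle_{\partial\Omega}.
\]
The block of $E_\alpha$ involves only the elements $E_{\alpha+\beta}$, which share a vertex. This gives the $3^d$-point stencil.

For $\bv\in\RT_h^1$ we again have $b(\bv,w)=(\dv\bv,Rw)$. Since $w=Rw$ at one vertex of each element, $\|w-Rw\|_E\le Ch_E\|\nabla Rw\|_E$, and \eqref{infsup} follows as before.

Each vertex value of $(Rw-w)|_{E_\alpha}$ is a signed sum of at most $d$ jumps of $w$ along a monotone path of indices. So $\sum_Eh_E^{-2}\|Rw-w\|_E^2\le C\|w\|_{1,h}^2$, which bounds $s$ through \eqref{s}. Put $p_I|_{E_\alpha}=p(a_\alpha)$. Then \eqref{pI} holds, $R(p_I,g)$ is the nodal interpolant $Ip$, and
\[
r(\bv)=(K^{-1}(\bu_I-\bu),\bv)+(\bv,\nabla(Ip-p))-\langle\bv\cdot\bn,Ip-p\rangle_{\partial\Omega}.
\]
Since $I$ reproduces $\Pc^1$, we have $\|p-Ip\|_E+h_E|p-Ip|_{1,E}\le Ch_E^2|p|_{2,E}$. This proves \eqref{res}.

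Orient the interior normals towards increasing index, and let $E_e^+$ be the element that $\bn_e$ enters. Let $\bar\bv\in\RT_h^1$ have the degrees of freedom of $\bv$, those on $e$ being taken from the element that $\bn_e$ leaves. Integration by parts gives
\[
b(\bv,w)-(\dv\bar\bv,w)=\sum_E(\dv\bv,Rw-w)_E-\sum_{e\not\subset\partial\Omega}\big\langle[\bv\cdot\bn_e],\,Rw-w|_{E_e^+}\big\rangle_e .
\]
Expanding the vertex values in jumps, as above, puts this in the form \eqref{ce}, with
\[
\sum_eh_e^{2-d}c_e^2\le C\sum_Eh_E^2\|\dv\bv\|_E^2+C\sum_{e\not\subset\partial\Omega}h_e\|[\bv\cdot\bn_e]\|_e^2 .
\]
The right side is at most $C\|\bv\|^2$, and its last sum vanishes on $\RT_h^1$. So \eqref{Jdef} again yields \eqref{J1} and \eqref{J2}. The image of $\RT^1(E_\alpha)$ under $\Jc$ is supported in the elements $E_{\alpha+\beta}$, so the width is one.
\end{proof}

We do not know whether width one can be reached in Theorem \ref{thm-one} on all unstructured grids.

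\section{Simplicial grids.}

On simplices the hat functions are affine, and no reconstruction is needed. Let $\Tc_h$ be a shape regular simplicial grid and let $k\ge2$. The case $k=1$ is treated in \cite{WY,BFM}.

Let $W_h$ be the space of piecewise $\Pc^{k-1}$ functions. Let $\Sigma_a$ consist of the piecewise $(\Pc^{k-1})^d$ fields $\bv_a$ on $\omega_a$ with $\phi_a\bv_a\in\V$. Keep $(\cdot,\cdot)_h$, and set
\[
\Jc\vv=\bar\bv,\qquad b(\vv,w)=(\dv\bar\bv,w),\qquad G(\vv)=-\langle g,\bar\bv\cdot\bn\rangle_{\Gd}.
\]
Then $\Jc$ maps into the Brezzi--Douglas--Marini space $\mathbf{BDM}_h^k$ of piecewise $(\Pc^k)^d$ fields in $\V$.

\begin{theorem}
With these choices, $\Jc\Sigma_h=\mathbf{BDM}_h^k$. The method \eqref{m1}--\eqref{m2} reduces to a symmetric positive definite pressure system that couples only elements sharing a vertex, and the estimates of Theorems \ref{thm-u} and \ref{thm-p} hold. Under \eqref{reg}, also $\|P_h^{k-1}p-p_h\|\le Ch^{k+1}\Ec_k$.
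\end{theorem}

\begin{proof}
Write $\bv\in\mathbf{BDM}_h^k$ on each element as a homogeneous polynomial of degree $k$ in the barycentric coordinates $\phi_a$, and put $\bv_a=k^{-1}\partial\bv/\partial\phi_a$. On a facet containing $a$, the normal trace of $\bv_a$ is obtained in the same way from that of $\bv$. Hence $\bv_a\in\Sigma_a$. Euler's identity gives $\bar\bv=\bv$, and scaling gives $\|\vv\|_h\le C\|\bv\|$.

The proof of Lemma \ref{lem-rt}(b) applies to $z\in W_h$ and the simplicial Raviart--Thomas space of index $k-1$, which lies in $\mathbf{BDM}_h^k$. Together with the decomposition just given, it proves \eqref{infsup}. The stencil is as stated because $\phi_a\bv_a$ is supported in $\omega_a$.

Let $\bu_I$ be the canonical interpolant of $\bu$ in $\mathbf{BDM}_h^{k-1}$, and let $p_I=P_h^{k-1}p$. Then $\dv\bu_I=P_h^{k-2}f$ and the bound in \eqref{Pi} holds \cite{BBF}. Properties \eqref{J1} and \eqref{pI} are immediate, and $\Jc\bu_I=\bu_I$ replaces \eqref{J2}. Since $\dv\bar\bv\in W_h$,
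\[
r(\vv)=(K^{-1}(\bu_I-\bu),\bar\bv),\qquad s(w)=(P_h^{k-2}f-f,\,w-P_h^0w).
\]
This gives \eqref{res} for $1\le j\le k$, so Remark \ref{rem-abs} applies.

Finally, use the same interpolants for the dual solution in \eqref{dual}. The first two terms are bounded as before, and
\[
s(\varphi_I)-r(\bu_I^*)=(P_h^{k-2}f-f,\,\varphi_I-\varphi)-(K^{-1}(\bu_I-\bu),\bu_I^*-\bu^*).
\]
Both terms on the right are at most $Ch^{k+1}|\bu|_k\|\varepsilon\|$ in modulus.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Aav} I. Aavatsmark. An introduction to multipoint flux approximations for quadrilateral grids. \emph{Comput. Geosci.}, 6:405--432, 2002.

\bibitem{AEH} L. Ag\'elas, R. Eymard, and R. Herbin. A nine-point finite volume scheme for the simulation of diffusion in heterogeneous media. \emph{C. R. Math. Acad. Sci. Paris}, 347:673--676, 2009.

\bibitem{AKLY} I. Ambartsumyan, E. Khattatov, J. J. Lee, and I. Yotov. Higher order multipoint flux mixed finite element methods on quadrilaterals and hexahedra. \emph{Math. Models Methods Appl. Sci.}, 29:1037--1077, 2019. arXiv:1710.06742.

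\bibitem{ABF} D. N. Arnold, D. Boffi, and R. S. Falk. Quadrilateral $H(\mathrm{div})$ finite elements. \emph{SIAM J. Numer. Anal.}, 42:2429--2451, 2005.

\bibitem{BBF} D. Boffi, F. Brezzi, and M. Fortin. \emph{Mixed Finite Element Methods and Applications}. Springer, 2013.

\bibitem{BS} D. Braess and J. Sch\"oberl. Equilibrated residual error estimator for edge elements. \emph{Math. Comp.}, 77:651--672, 2008.

\bibitem{BFM} F. Brezzi, M. Fortin, and L. D. Marini. Error analysis of piecewise constant pressure approximations of Darcy's law. \emph{Comput. Methods Appl. Mech. Engrg.}, 195:1547--1559, 2006.

\bibitem{DP} D. A. Di Pietro. Cell centered Galerkin methods for diffusive problems. \emph{ESAIM Math. Model. Numer. Anal.}, 46:111--144, 2012.

\bibitem{DR} J. Douglas, Jr. and J. E. Roberts. Global estimates for mixed methods for second order elliptic equations. \emph{Math. Comp.}, 44:39--52, 1985.

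\bibitem{ER} H. Egger and B. Radu. A second order multipoint flux mixed finite element method on hybrid meshes. arXiv:1812.03938.

\bibitem{GK} V. Guruswami and S. Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36:161--185, 2016.

\bibitem{IWY} R. Ingram, M. F. Wheeler, and I. Yotov. A multipoint flux mixed finite element method on hexahedra. \emph{SIAM J. Numer. Anal.}, 48:1281--1312, 2010.

\bibitem{KW} R. A. Klausen and R. Winther. Robust convergence of multi point flux approximation on rough grids. \emph{Numer. Math.}, 104:317--337, 2006.

\bibitem{Lee} J. J. Lee. High order approximation of Hodge Laplace problems with local coderivatives on cubical meshes. \emph{ESAIM Math. Model. Numer. Anal.}, 56:867--891, 2022.

\bibitem{LMSY} R. Li, P. Ming, Z. Sun, and Z. Yang. An arbitrary-order discontinuous Galerkin method with one unknown per element. arXiv:1803.00378.

\bibitem{LS} C. Lovadina and R. Stenberg. Energy norm a posteriori error estimates for mixed finite element methods. \emph{Math. Comp.}, 75:1659--1674, 2006.

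\bibitem{vLN} B. van Leer and S. Nomura. Discontinuous Galerkin for diffusion. AIAA Paper 2005-5108, 2005.

\bibitem{WKCS} M. Wess, B. Kapidani, L. Codecasa, and J. Sch\"oberl. Mass lumping the dual cell method to arbitrary polynomial degree for acoustic and electromagnetic waves. arXiv:2312.14716.

\bibitem{WXY} M. F. Wheeler, G. Xue, and I. Yotov. A multipoint flux mixed finite element method on distorted quadrilaterals and hexahedra. \emph{Numer. Math.}, 121:165--204, 2012.

\bibitem{WY} M. F. Wheeler and I. Yotov. A multipoint flux mixed finite element method. \emph{SIAM J. Numer. Anal.}, 44:2082--2106, 2006.

\end{thebibliography}

\end{document}
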